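\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\con}{{}^\smallfrown}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\Tow}{\mathrm{Tow}}
\newcommand{\Bl}{\mathrm{Block}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\MG}{\mathrm{MG}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Tower height in Gowers' $c_0$ theorem]{The tower height in the finite version of Gowers' $c_0$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

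\begin{abstract}
We show that the general case of the finite version of Gowers' $c_0$ theorem, for functions with $k$ levels, holds with a tower of height $O(k)$. For $k^2$ or more colors this height is optimal up to a constant factor. The bound thus drops from the Grzegorczyk class $\mathcal{E}^7$ to $\mathcal{E}^4$, and no smaller class is possible. For the positive case we replace $\mathcal{E}^7$ by $\mathcal{E}^5$. The multidimensional bounds drop from $\mathcal{E}^9$ to the same two classes.
\end{abstract}
\maketitle

\section{Introduction}
Gowers \cite{G} derived the oscillation stability of $c_0$ from two partition theorems, an exact one for positive vectors and an approximate one for vectors with signs. Tyros \cite{Ty} proved that their finite versions have primitive recursive bounds. In this paper we find the order of the tower height in the second theorem, and we lower the bound for the first by two classes of Grzegorczyk's hierarchy.

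We begin with the notation, which is close to that of \cite{Ty}. Write $[n]=\{1,\dots,n\}$. Let $X_{\pm k}(n)$ consist of the functions $f:[n]\to\{-k,\dots,k\}$ with $\|f\|=k$, where $\|\cdot\|$ is always the supremum norm, and let $X_k(n)$ consist of the non-negative ones. The map $T$ moves every nonzero value of a function one step towards $0$. A sequence $\bF=(f_i)_{i=1}^m$ of nonzero functions is \emph{block} if $\max\supp f_i<\min\supp f_{i+1}$ for all $i<m$. For a block sequence in $X_{\pm k}(n)$ put
\[\langle\bF\rangle_{\pm k}=\Big\{\sum_{i\in I}\pm T^{e_i}f_i:\ \emptyset\ne I\subseteq[m],\ 0\le e_i<k,\ \min_{i\in I}e_i=0\Big\},\]
and define $\langle\bF\rangle_k$ in the same way with plus signs only. The bounds are expressed through the functions
\[\tow_0(x)=x,\qquad\tow_{h+1}(x)=2^{\tow_h(x)},\qquad\Tow(x)=\tow_x(x).\]
The $h$-fold iterate of $\Tow$ is written $\Tow^{(h)}$. The letter $C$ stands for a sufficiently large absolute integer constant, not always the same one.

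Let $\G(k,m,r)$ be the least $n_0$ such that, for $n\ge n_0$, every $r$-coloring of $X_k(n)$ is constant on $\langle\bF\rangle_k$ for some block sequence $\bF$ of length $m$ in $X_k(n)$. Our first result concerns these numbers.

\begin{thm}\label{positive}
For all positive integers $k,m,r$,
\[\G(k,m,r)\le\Tow^{(Ck)}(m+r).\]
In particular, the numbers $\G(k,m,r)$ are bounded by a function in the class $\mathcal{E}^5$, and for each fixed $k$ by a function in the class $\mathcal{E}^4$.
\end{thm}

Ojeda-Aristizabal \cite{O} obtained a bound of Ackermann type, and Tyros \cite{Ty} a bound in $\mathcal{E}^7$. We know of no later improvement. We keep the induction on $k$ from \cite{Ty}, in which the coloring is made insensitive to the value $1$. There, this step is carried out by the Milliken--Taylor theorem. We use instead a triangular system of pigeonhole conditions, which is solved in the manner of Shelah's cube lemma \cite{Sh}.

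Our main result concerns the general case. Given a coloring of $X_{\pm k}(n)$, a subset is \emph{approximately monochromatic} if all its elements lie within distance $1$ of one and the same color class. Let $\G_\pm(k,m,r)$ be the least $n_0$ such that, for $n\ge n_0$ and every $r$-coloring of $X_{\pm k}(n)$, the set $\langle\bF\rangle_{\pm k}$ is approximately monochromatic for some block sequence $\bF$ of length $m$ in $X_{\pm k}(n)$.

\begin{thm}\label{general}
The following hold.
\begin{enumerate}
\item[(i)] For all positive integers $k,m,r$ we have $\G_\pm(k,m,r)\le\tow_{Ck}(m+r)$.
\item[(ii)] If $k\ge48$, $m\ge2$ and $r\ge k^2$, then both $\G_\pm(k,m,r)$ and $\G(k,m,r)$ are greater than $\tow_{\lfloor k/12\rfloor-4}(r)$.
\end{enumerate}
In particular, the numbers $\G_\pm(k,m,r)$ are bounded by a function in the class $\mathcal{E}^4$ and by no function in the class $\mathcal{E}^3$. For each fixed $k$ they are bounded by a function in $\mathcal{E}^3$.
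\end{thm}

In \cite{Ty} the general case is reduced to the positive one, and its bound is again in $\mathcal{E}^7$. A tower bound was known for a closely related problem, the stabilization of Lipschitz functions on the positive sphere of $\ell_\infty^n$. It was extracted in \cite{O} from an argument of Odell, Rosenthal and Schlumprecht \cite{ORS}, and its height grows with $m$. The point of part (i) is that the height depends on neither $m$ nor $r$.

The proof of (i) does not use Theorem \ref{positive}. It rests on a random block sequence in which every combination of the intermediate blocks is hidden among many similar segments of the two outer blocks. The signs are then handled by the alternating pyramids of \cite{Ty}, which go back to Kanellopoulos \cite{K}. Part (ii) is a stepping-up argument in the tradition of \cite{EHR}. The graph to which we apply it is a variant of the type-graphs of Avart, Kay, Reiher and R\"odl \cite{AKRR}.

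The multidimensional versions are stated in Section \ref{sec_mult}. We do not settle whether $\G$ itself has a bound in $\mathcal{E}^4$; see Section \ref{sec_final}.

\section{Background Material}
This section contains the standard tools that we use. Problems with one color are trivial, so we assume throughout that there are at least two colors.

\subsection{Towers and Grzegorczyk's hierarchy}
We need only the following facts about the classes $\mathcal{E}^q$ (see \cite{R}). Each class is closed under composition, and one primitive recursion leads from $\mathcal{E}^q$ into $\mathcal{E}^{q+1}$. The class $\mathcal{E}^3$ contains $2^x$, and each of its members is bounded by $\tow_h$ of its largest argument for some fixed $h$. Hence $\tow_h(x)$ belongs to $\mathcal{E}^4$ and $\Tow^{(h)}(x)$ belongs to $\mathcal{E}^5$, as functions of $(h,x)$. All our assertions about classes therefore follow from the stated inequalities.

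\subsection{Three partition lemmas}
Let $\Sigma$ be an alphabet of $K$ letters, one of which is $0$. The \emph{reduced word} of $w\in\Sigma^n$ is obtained by deleting its zeros.

\begin{lem}\label{spread}
If $n\ge\tow_{CN}(K+r)$, then for every $r$-coloring of $\Sigma^n$ there is an $N$-element set $S\subseteq[n]$ such that the color of a word supported in $S$ depends only on its reduced word.
\end{lem}
\begin{proof}
By \cite{ER}, for $u\le M$ every $R$-coloring of the $u$-subsets of a set with $\tow_{Cu}(M+R)$ points has a homogeneous set of size $M$. Color an $N$-subset of $[n]$ by listing the colors of all reduced words of length at most $N$, each written on an initial segment of that subset. This takes at most $r^{K^N}$ colors. The first $N$ points of a homogeneous set of size $2N$ form the required set.
\end{proof}

The next lemma is the end-homogenization step of Erd\H{o}s and Rado \cite{ER}.

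\begin{lem}\label{end}
Let $n\ge(2R^{K^M})^M$, and let $c$ be an $R$-coloring of $[n]\times\Sigma^n$. There is an $M$-element set $S\subseteq[n]$ such that $c(i,w)=c(i',w)$ whenever $\supp w\subseteq S$ and $i,i'\in S$ precede every point of $\supp w$.
\end{lem}
\begin{proof}
Start with $S=\emptyset$ and with the pool $[n]$, and repeat the following $M$ times. Classify the points $i$ of the pool by the list of all $c(i,w)$ with $w$ supported in the current $S$. Keep a largest class, and move its maximum to $S$. There are at most $R^{K^M}$ classes each time, so the pool lasts for $M$ steps.
\end{proof}

The last one is the set version of Hilbert's cube lemma.

\begin{lem}\label{cube}
Let $R\ge2$ and $L\ge R^{3^\ell}$. For every $R$-coloring of the subsets of $[L]$ there are disjoint sets $A_0,A_1,\dots,A_\ell$, all nonempty except possibly $A_0$, such that the sets $A_0\cup\bigcup_{i\in I}A_i$ with $I\subseteq[\ell]$ have the same color.
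\end{lem}
\begin{proof}
We show by induction on $\ell$ that $\sum_{t<\ell}R^{3^t}$ points suffice. For each set $X$ disjoint from $[R]$ choose $0\le i<j\le R$ such that $X\cup[i]$ and $X\cup[j]$ have the same color. Recolor $X$ by $i$, $j$ and this color, which takes at most $R^3$ colors. Apply the case $\ell-1$, add $[i]$ to $A_0$, and put $A_\ell=[j]\setminus[i]$.
\end{proof}

\section{Runs and Insensitivity}\label{sec_ins}
It costs nothing to color $d$-tuples from the start. Let $\Bl^d_k(n)$ and $\Bl^d_k(\bF)$ be the sets of block sequences of length $d$ in $X_k(n)$ and in $\langle\bF\rangle_k$. The sets $\Bl^d_{\pm k}(n)$ and $\Bl^d_{\pm k}(\bF)$ are defined likewise. Maps act on tuples entry by entry, and the distance between two tuples is the largest distance between corresponding entries. For $d\le m$, the numbers $\MG(k,d,m,r)$ and $\MG_\pm(k,d,m,r)$ are defined like $\G$ and $\G_\pm$, with these sets of tuples in place of the sets of single functions.

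For $\bF=(f_i)_{i=1}^M$ in $\Bl^M_k(n)$ and $h\in X_k(M)$ put $\Theta_{\bF}(h)=\sum_iT^{k-h(i)}f_i$. This map commutes with $T$, preserves sums of disjointly supported functions, and carries $\Bl^d_k(M)$ onto $\Bl^d_k(\bF)$. Thus a coloring $c$ of $\Bl^d_k(n)$ may be replaced by the coloring $c_{\bF}=c\circ\Theta_{\bF}$ of $\Bl^d_k(M)$.

\begin{defn}
Let $k\ge2$ and $\bH=(h_s)_{s=1}^d\in\Bl^d_k(n)$. The tuple $\bH^\to$ is obtained by changing to $0$, in each $h_s$, every value $1$ that lies to the right of a value of $h_s$ greater than $1$. A coloring $c$ is right insensitive if $c(\bH)=c(\bH^\to)$ for all $\bH$. Left insensitivity is the mirror notion.
\end{defn}

Since $\Theta_{\bF}(\bH)^\to=\Theta_{\bF}(\bH^\to)^\to$, we have the following.

\begin{fact}\label{hered}
If $c$ is right insensitive, then so is $c_{\bF}$ for every $\bF$.
\end{fact}

Insensitivity will come from the following triangular system.

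\begin{lem}\label{triang}
Let $R\ge2$ and $N\ge\tow_{CP}(R)$. For each $p\in[P]$ let $c_p$ be an $R$-coloring of $\{0,\dots,N\}^p$. There are $a\in[N]$ and $\beta_1,\dots,\beta_P\in\{0,\dots,N-a\}$ such that
\[c_p(\beta_1,\dots,\beta_{p-1},\beta_p)=c_p(\beta_1,\dots,\beta_{p-1},\beta_p+a)\qquad\text{for all }p\in[P].\]
\end{lem}
\begin{proof}
Put $L_P=1$ and $L_{p-1}=R^{3^{L_p}}$, so that $L_0\le N$. Before step $p$ we have a list of $L_{p-1}$ positive integers, and the first list consists of ones. Color each sublist by $c_p(\beta_1,\dots,\beta_{p-1},x)$, where $x$ is its sum, and apply Lemma \ref{cube} with $\ell=L_p$. Let $\beta_p$ be the sum over $A_0$, and let the sums over $A_1,\dots,A_\ell$ form the new list. The last list consists of a single number $a$. It is the sum of a sublist of each earlier list, which gives the conclusion.
\end{proof}

\begin{lem}\label{insens}
Let $k\ge2$, $d\le M$ and $n\ge\Tow^{(C)}(M+k+r)$. For every $r$-coloring $c$ of $\Bl^d_k(n)$ there is $\bF\in\Bl^M_k(n)$ such that $c_{\bF}$ is right insensitive.
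\end{lem}
\begin{proof}
With the constant of Lemma \ref{triang}, define $N_0=1$ and
\[R_l=r^{(dk+1)^M(N_{l-1}+1)^{M^2k}},\qquad N_l=\tow_{CMk}(R_l)\qquad(l\in[M]).\]
Put $N=M^2kN_M$, so that $N\le\tow_{CM^2k}(M+k+r)$. We encode a tuple $(h_s)_{s=1}^d$ as a word, with the letter $(s,h_s(i))$ at each $i\in\supp h_s$ and with $0$ elsewhere. By Lemma \ref{spread} and the bound on $n$, we may assume that $n=N$ and that the color of a tuple depends only on its reduced word.

The function $f_l$ will consist of consecutive \emph{runs} $(l,k),(l,k-1),\dots,(l,1)$, and it will take the value $t$ on the run $(l,t)$. The functions $f_1,\dots,f_M$ are placed one after another, so the runs are ordered from left to right. Their lengths are determined by \emph{choices} $\xi_1,\dots,\xi_M$. The choice $\xi_l$ consists of a number $a_l\in[N_l]$, together with a number $\beta_{l,p}\in\{0,\dots,N_l\}$ for each run $p=(i,t)$ with $i<l$ and $t<k$. The run $(l,k)$ has length $a_l$. A run $p=(i,t)$ with $t<k$ has length $\sum_{l>i}\beta_{l,p}$, which may be zero. For all choices the total length is at most $N$.

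Let $\bH\in\Bl^d_k(M)$. Call the pair $(\bH,l)$ \emph{critical} if $h_s(l)=1$ for some $s$, and $l$ has an immediate predecessor $i$ in $\supp h_s$ with $h_s(i)\ge2$. In that case let $\bH^-$ be obtained by changing $h_s(l)$ to $0$. Attach to the pair the run $p=(i,k+1-h_s(i))$, on which $\Theta_{\bF}(h_s)$ equals $1$. All entries of $\Theta_{\bF}(\bH)$ vanish on the runs strictly between $p$ and $(l,k)$. This has two consequences.
\begin{enumerate}
\item[(a)] The reduced word of $\Theta_{\bF}(\bH^-)$ depends on $\xi_l$ only through the numbers $\beta_{l,p'}$ with $p'\le p$.
\item[(b)] Replacing $\beta_{l,p}$ by $\beta_{l,p}+a_l$ in that word gives the reduced word of $\Theta_{\bF}(\bH)$.
\end{enumerate}

We select $\xi_M,\xi_{M-1},\dots,\xi_1$ in this order. Suppose that the choices with index above $l$ are fixed. For each run $p=(i,t)$ with $i<l$ and $t<k$, color the tuple $(\beta_{l,p'})_{p'\le p}$ by the list of the colors $c_{\bF}(\bH^-)$. Here $(\bH,l)$ ranges over the critical pairs attached to $p$, and $\xi_1,\dots,\xi_{l-1}$ range over all their possible values. By (a) this is well defined, and it uses at most $R_l$ colors. Let $\xi_l$ be given by Lemma \ref{triang}. By (b), we have $c_{\bF}(\bH)=c_{\bF}(\bH^-)$ for every critical pair $(\bH,l)$, whatever the remaining choices are.

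Finally, if $\bH\ne\bH^\to$, then the leftmost point at which they differ gives a critical pair. So we can pass from $\bH$ to $\bH^\to$ one point at a time without changing the color.
\end{proof}

\section{Proof of Theorem \ref{positive}}
The numbers $\MG(1,d,m,r)$ are those of the finite Milliken--Taylor theorem. We bound them by the method that Taylor \cite{Ta} used for the disjoint union theorem.

\begin{lem}\label{base}
For $d\le m$ we have $\MG(1,d,m,r)\le\Tow^{(Cd)}(m+r)$.
\end{lem}
\begin{proof}
Put $M=\MG(1,d-1,m,r)$ if $d>1$, and $M=m$ if $d=1$. It suffices to show that $\MG(1,d,m,r)\le\Tow^{(C)}(M+r)$. Set
\[L=(2r^{d^{M+1}})^{M+1},\qquad R=r^{d^L},\qquad P_L=0,\qquad P_{j-1}=1+R^{3^{P_j}}.\]
We identify the elements of $X_1(n)$ with sets. Let $n\ge\Tow^{(C)}(M+r)$. By Lemma \ref{spread} there are $P_0$ points on which the color of a block $d$-tuple is a function $c(n_1,\dots,n_d)$ of the sizes of its sets.

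We choose positive integers $b_1,\dots,b_L$ and write $b_I=\sum_{i\in I}b_i$. Before step $j$ we have a list of $P_{j-1}$ positive integers, and the first list consists of ones. Set one member $g$ aside. Color a sublist of the others, with sum $x$, by the values $c(b_{I_1},\dots,b_{I_{d-1}},g+x)$ for all block sequences $(I_1,\dots,I_{d-1})$ in $[j-1]$. Apply Lemma \ref{cube} with $\ell=P_j$. Let $b_j$ be $g$ plus the sum over $A_0$, and let the sums over $A_1,\dots,A_\ell$ form the new list.

The sum of the $b_j$ is at most $P_0$, so there are successive sets $t_1,\dots,t_L$ of these sizes among our points. By construction, the color of $(\bigcup_{i\in I_s}t_i)_{s=1}^d$ depends only on $I_1,\dots,I_{d-1}$ and $\min I_d$. Encode $(I_1,\dots,I_{d-1})$ as a word over $d$ letters. The mirror image of Lemma \ref{end} selects $M+1$ of the sets $t_i$, on whose unions the color does not depend on $I_d$ at all. For $d=1$ this finishes the proof. For $d>1$, color the block $(d-1)$-tuples of unions of the first $M$ selected sets by appending the last selected set, and use the definition of $M$.
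\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $k\ge2$ and $M=\MG(k-1,d,m,r)$. We claim that
\begin{equation}\label{rec}
\MG(k,d,m,r)\le\Tow^{(C)}(M+k+r).
\end{equation}
Apply Lemma \ref{insens} and then its mirror image. By Fact \ref{hered}, this reduces the problem to a coloring $c$ of $\Bl^d_k(M)$ that is both right and left insensitive. Every $h\in X_k(M)$ takes the value $k\ge2$, so all the values $1$ in a tuple can be erased without changing its color. Hence $c(\bH)=\tilde c(T\bH)$ for some coloring $\tilde c$ of $\Bl^d_{k-1}(M)$.

Choose $\bF'\in\Bl^m_{k-1}(M)$ such that $\tilde c$ is constant on $\Bl^d_{k-1}(\bF')$, and form $\bF$ by adding $1$ to all nonzero values in $\bF'$. Then $T$ maps $\Bl^d_k(\bF)$ into $\Bl^d_{k-1}(\bF')$, so $c$ is constant on $\Bl^d_k(\bF)$. This proves \eqref{rec}. Together with Lemma \ref{base} it gives
\begin{equation}\label{posbound}
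\MG(k,d,m,r)\le\Tow^{(C(k+d))}(m+r),
\end{equation}
and the theorem is the case $d=1$.
\end{proof}

\section{Framed Vectors and Absorption}
We now work with real vectors.

\begin{defn}
A nonzero vector in $[-1,1]^n$ is framed if its first and its last nonzero coordinates are equal to $1$. The set of block sequences of $D$ framed vectors is denoted by $\Fr^D(n)$. A framed embedding is a map $U:\rr^M\to\rr^n$ of the form $Ua=\sum_la_lv_l$, where $(v_l)_{l=1}^M\in\Fr^M(n)$.
\end{defn}

A framed embedding is an isometry that maps $\Fr^D(M)$ into $\Fr^D(n)$, and a composition of framed embeddings is a framed embedding. The set $\Fr^0(n)$ consists of the empty tuple. For a framed vector $y$, let $\widehat y$ be obtained by erasing all its nonzero coordinates except the first and the last.

Let $\Fr^D_q(M)$ be the set of tuples in $\Fr^D(M)$ whose coordinates are multiples of $1/q$. Such a tuple is determined by the sum of its entries and by the points at which they start. It is therefore encoded by a word of length $M$ over $4q+2$ letters.

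The following lemma is the main step of the paper. It says that the inside of the first vector can be made almost irrelevant, at a cost that is only doubly exponential.

\begin{lem}\label{absorb}
Let $D,q,r\ge1$ and $M\ge3$. Put $P=(4q+2)^M$ and $Q=3qrP^2$, and let $n\ge M^{2Q^{2M}}$. For every $1$-Lipschitz map $\Phi:\Fr^D(n)\to[0,1]^r$ there is a framed embedding $U:\rr^M\to\rr^n$ such that, for all $(y_1,\dots,y_D)\in\Fr^D_q(M)$,
\begin{equation}\label{abs}
\|\Phi(Uy_1,Uy_2,\dots,Uy_D)-\Phi(U\widehat{y}_1,Uy_2,\dots,Uy_D)\|\le1/q.
\end{equation}
\end{lem}
\begin{proof}
In this proof a \emph{word} is a finite sequence in $[-1,1]$ that begins and ends with $1$. A \emph{pattern} is a vector $a\in\Fr^1_q(M)$ for which $i=\min\supp a$ and $j=\max\supp a$ satisfy $j-i\ge2$. Its \emph{weight} is $\rho(a)=Q^{1-2j}$. There are at most $P$ patterns, so the weights add up to less than $1$. If $y_1$ is not a pattern, then $y_1=\widehat y_1$ and \eqref{abs} is trivial.

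\smallskip\noindent\emph{Step 1: random words.}
We define random words $W_s$, with laws $\mu_s$, by recursion on the integer $s$, which we call the \emph{level}. For $s\le0$ let $W_s=(1)$. For each $s\ge1$ we draw an \emph{instruction} $\omega_s$, independently of all the others. For each pattern $a$, it has pattern $a$ with probability $\rho(a)$. With the remaining probability it is \emph{idle}, and then $W_s=W_{s-1}$.

An instruction with pattern $a$, where $i,j$ are as above, contains the following fresh random data.
\begin{itemize}
\item Independent gaps $\gamma_l$ for $i<l<j$, with $\gamma_l$ uniform in $[Q^{2l}]$. They define the levels $s_j=s_{j-1}=s-1$ and $s_{l-1}=s_l-\gamma_l$ for $i<l<j$.
\item Words $u_l$ of law $\mu_{s_l}$ for $i<l\le j$, independent given the gaps.
\item An independent multiplier $\lambda_s$, uniform in $[0,1]$.
\end{itemize}
In this case $W_s$ is the concatenation
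\begin{equation}\label{word}
W_s=W_{s_i}\con(\lambda_sa_{i+1}u_{i+1})\con\cdots\con(\lambda_sa_{j-1}u_{j-1})\con u_j.
\end{equation}
All the levels on the right are smaller than $s$. So the recursion is legitimate, and for $s\ge0$ the word $W_s$ has length at most $M^s$.

\smallskip\noindent\emph{Step 2: two estimates.}
Fix $x\ge1$. Walk down from the level $x$, passing from $s\ge1$ to $s-1$ if $\omega_s$ is idle and to $s_i$ otherwise. If the walk visits $s$, then $W_x=W_s\con Z_s$ for some sequence $Z_s$. Both the event that $s$ is visited and $Z_s$ depend only on the instructions above $s$.

Let $E_s$ be the event that $s$ is visited and $\omega_s$ is idle. If it fails for some $s\in[x]$, then some $\omega_t$ has a pattern, with last point $j$ say, where $s\le t\le s+\sum_{l<j}Q^{2l}$. For a given pattern there are at most $2Q^{2j-2}$ such levels $t$. Hence
\begin{equation}\label{idle}
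\mathbb{P}(E_s\text{ fails})\le2P/Q.
\end{equation}

Next, let $\varphi$ be a real function that is $1$-Lipschitz on the words of each given length. If $s$ is visited and $\omega_s$ is not idle, let $I_s$ be the oscillation of $\varphi(W_x)$ as $\lambda_s$ runs through $[0,1]$ with all other data fixed. Otherwise let $I_s=0$. We claim that
\begin{equation}\label{infl}
\sum_{s=1}^x\EE I_s\le1.
\end{equation}
Condition on all data other than $\lambda_1,\dots,\lambda_x$. This determines the walk. The multipliers at the visited levels act on disjoint segments of $W_x$, so $\varphi(W_x)$ is a function $g$ of these multipliers that is $1$-Lipschitz in the supremum norm. By Rademacher's theorem, $\sum_s|\partial_sg|\le1$ almost everywhere. Since $I_s\le\int_0^1|\partial_sg|\,d\lambda_s$, integration gives \eqref{infl}. (For the related fact that a Lipschitz function on a torus is nearly constant along some coordinate subtorus, see \cite{FKM}.)

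\smallskip\noindent\emph{Step 3: the random embedding.}
Put $x_M=H=\sum_{l=2}^MQ^{2l}$. Take independent gaps $\gamma_l$, uniform in $[Q^{2l}]$, and put $x_{l-1}=x_l-\gamma_l$ for $2\le l\le M$. Given these levels, take independent words $w_l$ of law $\mu_{x_l}$. Their total length is at most $M^{H+1}\le n$. Write $w_1\con\cdots\con w_M$ on a final segment of $[n]$, and let $v_l$ be the vector formed by the letters of $w_l$. Let $U$ be the framed embedding given by $v_1,\dots,v_M$.

Fix a tuple $(y_1,\dots,y_D)\in\Fr^D_q(M)$ in which $y_1=a$ is a pattern with first point $i$ and last point $j$. Fix also one of the $r$ coordinates of $\Phi$, and let $\Delta\in[0,1]$ be the absolute value of that coordinate of the difference in \eqref{abs}. We shall show that
\begin{equation}\label{mean}
\EE\Delta\le3P/Q.
\end{equation}
The sum of all these variables $\Delta$ then has mean at most $3rP^2/Q=1/q$, and the lemma follows.

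\smallskip\noindent\emph{Step 4: proof of \eqref{mean}.}
Condition on $\gamma_l$ and $w_l$ for all $l>j$. This fixes $x=x_j$, the vectors $Uy_2,\dots,Uy_D$, and the right endpoint of $v_j$. Given a word $w$ of length at most $jM^H$, place it so that it ends at this endpoint, and call the resulting vector $v$. Let $\varphi(w)$ be the chosen coordinate of $\Phi(v,Uy_2,\dots,Uy_D)$. Then $\Delta=|\varphi(w(1))-\varphi(w(0))|$, where
\[w(\lambda)=w_i\con(\lambda a_{i+1}w_{i+1})\con\cdots\con(\lambda a_{j-1}w_{j-1})\con w_j.\]

Realize $w_j$ as $W_x$. The level $s=x_{j-1}+1$ is uniform on a subset of $[x]$ of size $Q^{2j}$, and it is independent of the instructions that produce $W_x$. Fix a value of $s$. On the event $E_s$ we have $w_j=W_{s-1}\con Z_s$, and so
\[w(\lambda)=w_i\con(\lambda a_{i+1}w_{i+1})\con\cdots\con(\lambda a_{j-1}w_{j-1})\con W_{s-1}\con Z_s.\]
Compare this with \eqref{word}. The levels $x_i,\dots,x_{j-1}$ have the same joint law as $s_i,\dots,s_{j-1}$. Given these levels and $E_s$, the words $w_i,\dots,w_{j-1},W_{s-1}$ are independent of each other and of $Z_s$, with laws $\mu_{x_i},\dots,\mu_{x_{j-1}},\mu_{s-1}$. Therefore the following two random functions on $[0,1]$ have the same law:
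\begin{itemize}
\item $\lambda\mapsto w(\lambda)$, conditioned on $E_s$;
\item $\lambda_s\mapsto W_x$, conditioned on $s$ being visited and $\omega_s$ having pattern $a$.
\end{itemize}
The probability of the second conditioning event is at least $\rho(a)\mathbb{P}(E_s)$. Hence
\[\EE[\Delta\mathbf{1}_{E_s}\mid s]\le\EE I_s/\rho(a).\]
We average over $s$ and use \eqref{idle} and \eqref{infl} to obtain
\[\EE\Delta\le\frac{2P}{Q}+\frac1{Q^{2j}\rho(a)}=\frac{2P+1}{Q}.\]
This proves \eqref{mean}.
\end{proof}

The two endpoints of the first vector can be removed as well.

\begin{lem}\label{peel}
Let $n\ge\tow_C(M+q+r)$ and $D\ge1$. For every $1$-Lipschitz map $\Phi:\Fr^D(n)\to[0,1]^r$ there are a framed embedding $U:\rr^M\to\rr^n$ and a $1$-Lipschitz map $\Psi:\Fr^{D-1}(M)\to[0,1]^r$ such that, on all of $\Fr^D(M)$,
\[\|\Phi(Uy_1,\dots,Uy_D)-\Psi(y_2,\dots,y_D)\|\le4/q.\]
\end{lem}
\begin{proof}
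Let $U_1:\rr^{M_1}\to\rr^n$ be given by Lemma \ref{absorb}, where $M_1$ is large enough for the two applications of Lemma \ref{end} below. Together the three applications require only a tower of bounded height. Write $\mathbf{e}_i$ for the unit vectors. For $w\in\Fr^{D-1}_q(M_1)$ and points $i<j$ preceding its support, let $\kappa(i,j,w)$ be $\Phi(U_1(\mathbf{e}_i+\mathbf{e}_j),U_1w)$ with every coordinate rounded down to a multiple of $1/q$. This takes at most $(q+1)^r$ values.

Apply Lemma \ref{end} to $i$ and the word encoding $(\mathbf{e}_j,w)$. We get a set $S_1$ on which $\kappa(i,j,w)=\kappa(\min S_1,j,w)$. Apply it again inside $S_1\setminus\{\min S_1\}$, now to $j$ and $w$. We get points $p_0<p'_0<\dots<p_M<p'_M$ on which $\kappa(i,j,w)$ depends only on $w$. Put $v_l=U_1(\mathbf{e}_{p_l}+\mathbf{e}_{p'_l})$. Let $U$ be given by $v_1,\dots,v_M$, and let $\Psi(w)=\Phi(v_0,Uw)$.

For a tuple in $\Fr^D_q(M)$ the error is at most $2/q$, of which $1/q$ comes from \eqref{abs} and $1/q$ from the rounding of $\Phi$. Any tuple in $\Fr^D(M)$ is moved into $\Fr^D_q(M)$ by rounding its coordinates towards zero. This changes each of the two terms by at most $1/q$.
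\end{proof}

\begin{prop}\label{framed}
Let $\ee>0$ and $n\ge\tow_{CD}(N+r+\lceil1/\ee\rceil)$. For every $1$-Lipschitz map $\Phi:\Fr^D(n)\to[0,1]^r$ there is a framed embedding $U:\rr^N\to\rr^n$ such that $\Phi\circ U$ has oscillation at most $\ee$ on $\Fr^D(N)$.
\end{prop}
\begin{proof}
Put $q=\lceil8D/\ee\rceil$, $n_0=N$ and $n_{t+1}=\tow_C(n_t+q+r)$, with the constant of Lemma \ref{peel}. Then $n_D\le n$. Apply that lemma $D$ times and compose the embeddings. The last map is defined on $\Fr^0(N)$, so it is a constant, and $\Phi\circ U$ is within $4D/q\le\ee/2$ of it.
\end{proof}

We shall use the proposition in the following form. Fix nonzero reals $\alpha_0,\dots,\alpha_K$ with $1=\alpha_0>|\alpha_1|>\dots>|\alpha_K|$ and $K\ge1$. Call a vector a \emph{path} if its nonzero coordinates, read from left to right, are $\alpha_{s_1},\dots,\alpha_{s_\ell}$, where
\[s_1=s_\ell=K,\qquad\min_ts_t=0,\qquad|s_{t+1}-s_t|\le1\ \text{ for }t<\ell.\]

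\begin{cor}\label{paths}
Let $n\ge\tow_{CKd}(N+r+\lceil1/\ee\rceil)$. Let $\Phi$ be a $1$-Lipschitz map from the block $d$-tuples of norm one vectors in $\rr^n$ into $[0,1]^r$. There is a framed embedding $U:\rr^N\to\rr^n$ such that $\Phi\circ U$ has oscillation at most $\ee$ on the block $d$-tuples of paths in $\rr^N$.
\end{cor}
\begin{proof}
Cut a path just before the first occurrence and just after the last occurrence of each of $\alpha_{K-1},\dots,\alpha_0$. Number the $2K+1$ pieces from $-K$ to $K$. Since $|s_{t+1}-s_t|\le1$, the first and the last nonzero coordinates of the piece numbered $j$ equal $\alpha_{|j|}$, and none of its coordinates is larger in modulus. So the path equals $\sum_{j=-K}^K\alpha_{|j|}y_j$ for a block sequence $(y_j)$ of framed vectors.

Put $D=(2K+1)d$. Let $Z$ be the map on $\Fr^D(n)$ that forms this sum from each of $d$ consecutive groups of entries. It is $(2K+1)$-Lipschitz and commutes with framed embeddings. Now apply Proposition \ref{framed} to $(\Phi\circ Z)/(2K+1)$, with $\ee/(2K+1)$ in place of $\ee$.
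\end{proof}

\section{Proof of Theorem \ref{general}}
\subsection{The upper bound}
As in \cite{G}, we pass from real to integer values on a logarithmic scale. For $t\in[-1,1]$ put
\[L(t)=\operatorname{sgn}(t)\cdot\big|\{j\in[k]:|t|>4^{-j}\}\big|,\]
and apply $L$ to vectors coordinatewise. The function $L$ is odd and non-decreasing, with $L(1)=k$ and $L(t/4)=TL(t)$.

\begin{fact}\label{round}
Let $t,t'\in[-1,1]$, and suppose that $|t'-\theta t|\le4^{-k-1}$ for some $\theta\in[1/2,2]$. Then $|L(t)-L(t')|\le1$.
\end{fact}
\begin{proof}
If $|t|>4^{-k}$, then $1/4\le t'/t\le4$, which suffices. Otherwise $L(t)=0$ and $|t'|\le4^{1-k}$, so that $|L(t')|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(i)]
We prove, for all $d\le m$, that
\begin{equation}\label{genbound}
\MG_\pm(k,d,m,r)\le\tow_{Ckd}(m+r).
\end{equation}
Put $K=2k+3$, $\alpha_s=(-2)^{-s}$ and $N=m(2K+3)$. Let $n\ge\tow_{Ckd}(m+r)$, and let an $r$-coloring of $\Bl^d_{\pm k}(n)$ be given. Let $A_i$ be the set of $d$-tuples $\mathbf{v}$ of vectors in $[-1,1]^n$ such that $L\mathbf{v}$ belongs to $\Bl^d_{\pm k}(n)$ and has color $i$.

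Apply Corollary \ref{paths}, with $\ee=2^{-K-1}$, to the map with coordinates $\min\{1,\operatorname{dist}(\cdot,A_i)\}$. At each block $d$-tuple of norm one vectors some coordinate of this map vanishes. We therefore obtain a framed embedding $U$ and a color $i_0$ such that
\begin{equation}\label{near}
\operatorname{dist}(U\mathbf{z},A_{i_0})<2^{-K}\quad\text{for every block $d$-tuple $\mathbf{z}$ of paths in $\rr^N$.}
\end{equation}

Divide $[N]$ into $m$ consecutive slots, and index each slot by $j=-K-1,\dots,K+1$. Let $p_i$ have the coordinates $(-2)^{-|j|}$ in the $i$-th slot and vanish elsewhere. Then $\bF=(f_i)_{i=1}^m=(LUp_i)_{i=1}^m$ is a block sequence in $X_{\pm k}(n)$. We show that $\Bl^d_{\pm k}(\bF)$ is approximately monochromatic.

An element $h=\sum_{i\in I}\pm T^{e_i}f_i$ of $\langle\bF\rangle_{\pm k}$ equals $LUv$, where $v=\sum_{i\in I}\pm4^{-e_i}p_i$. We associate with it a vector $z$ supported in the slots $i\in I$. In such a slot put $4^{-e_i}(-2)^{-|j|}$ if the sign is plus, and $4^{-e_i}(-2)^{-|j-1|}$ if the sign is minus. Then erase all coordinates of modulus less than $2^{-K}$. In each of these slots the nonzero coordinates of $z$ are $\alpha_K,\dots,\alpha_{2e_i},\dots,\alpha_K$. Since some $e_i$ is zero, $z$ is a path. Moreover, each coordinate of $z$ is within $2^{-K}$ of $\theta$ times the corresponding coordinate of $v$, for some $\theta\in\{1/2,1,2\}$. The same is then true of $Uz$ and $Uv$.

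Now let $\bH\in\Bl^d_{\pm k}(\bF)$. For $e<k$ the function $T^ef_i$ is nonzero wherever $|f_i|=k$. So the index sets $I$ of the entries of $\bH$ form a block sequence, and the associated paths form a block $d$-tuple $\mathbf{z}$. By \eqref{near}, some $\mathbf{v}'\in A_{i_0}$ is within $2^{-K}$ of $U\mathbf{z}$. The tuple $L\mathbf{v}'$ has color $i_0$. Since $2\cdot2^{-K}=4^{-k-1}$, Fact \ref{round} shows that it is within distance $1$ of $\bH$.
\end{proof}

\subsection{The lower bound}
We need a shift graph that tolerates small errors in the indices. Let $V(D,n)$ be the set of non-constant, non-decreasing sequences of length $D$ in $[n]$. For $x,y\in V(D,n)$ write $x\to y$ if
\[x_{j+1}\le y_j\quad(1\le j\le D-1)\qquad\text{and}\qquad y_j\le x_{j+2}\quad(1\le j\le D-2).\]
Call a coloring of $V(D,n)$ \emph{proper} if $x$ and $y$ have different colors whenever $x\to y$. Let $\chi(D,n)$ be the least number of colors in a proper coloring. Bounds of the following kind for closely related graphs are proved in \cite{AKRR}. We give a direct proof, in which the number of colors is quadratic in $D$.

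\begin{lem}\label{shift}
If $D=3t+5$ with $t\ge0$, then $\chi(D,\tow_t(b))<5b+D^2$ for every positive integer $b$.
\end{lem}
\begin{proof}
If $x\to y$, then $x_j\le y_j$ for all $j$ and $x\ne y$. Coloring by the sum of the entries gives $\chi(5,b)\le5b$. It is therefore enough to prove that
\begin{equation}\label{step}
\chi(D,2^b)\le3D+\chi(D-3,b)\qquad\text{for }D\ge8.
\end{equation}

For $u,v\in[2^b]$ let $\delta(u,v)$ be the least $s\ge0$ with $\lceil u/2^s\rceil=\lceil v/2^s\rceil$. If $u\le v\le w$, then $\delta(u,w)=\max\{\delta(u,v),\delta(v,w)\}$, and the two terms of the maximum differ unless $u=w$. Define the reflection $\bar x$ of $x$ by $\bar x_j=2^b+1-x_{D+1-j}$. The map $u\mapsto2^b+1-u$ preserves $\delta$, and $x\to y$ is equivalent to $\bar y\to\bar x$.

Call $p\in[D-1]$ a \emph{record} of $x$ if $\delta(x_1,x_p)<\delta(x_p,x_{p+1})$. The largest record, the \emph{peak}, is the unique $p$ that maximizes $\delta(x_p,x_{p+1})$. A record $p\ge3$ is \emph{isolated} if neither $p-1$ nor $p-2$ is a record. Call $x$ \emph{rising} if any two consecutive elements of $[D-1]$ include a record, that is, if
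\[\delta(x_1,x_j)<\delta(x_j,x_{j+2})\qquad(1\le j\le D-2).\]
Call $x$ \emph{falling} if $\bar x$ is rising, that is, if $\delta(x_{j+2},x_D)<\delta(x_j,x_{j+2})$ for the same values of $j$. No sequence is both rising and falling.

We first color the sequences that are neither, using at most $3D$ colors. If $x$ has an isolated record $p$, choose one and give $x$ the color $(1,p)$. Failing that, if $\bar x$ has an isolated record $p$, give $x$ the color $(2,p)$. Otherwise give $x$ the color $(3,p)$, where $p$ is its peak. In this last case $3\le p\le D-3$, since $x$ would be rising for $p\ge D-2$ and falling for $p\le2$.

Let $x\to y$. If $p\ge3$ is a record of $x$, then
\[\delta(y_1,y_{p-2})\le\delta(x_1,x_p)<\delta(x_p,x_{p+1})\le\delta(y_{p-2},y_p).\]
So $p-2$ or $p-1$ is a record of $y$, and $x,y$ cannot both have the color $(1,p)$. By reflection the same holds for $(2,p)$. If $x$ has the color $(3,p)$, then
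\[\delta(y_p,y_{p+1})\le\delta(x_{p+1},x_{p+3})<\delta(x_p,x_{p+1})\le\delta(y_{p-2},y_p),\]
so $p$ is not the peak of $y$.

It remains to color the rising and the falling sequences, for which we use new colors. Again let $x\to y$. If $x$ is rising, then $y$ is not falling, because
\[\delta(y_1,y_3)\le\delta(x_1,x_5)<\delta(x_5,x_7)\le\delta(y_3,y_6).\]
If $y$ is rising, then $x$ is not falling, because
\[\delta(x_3,x_5)\le\delta(y_1,y_4)<\delta(y_4,y_6)\le\delta(x_5,x_8).\]
So the two classes may share their colors, and by reflection it suffices to treat the rising one.

For rising $x$, the sequence $x^*=(\delta(x_1,x_j))_{j=4}^D$ belongs to $V(D-3,b)$. If $x\to y$ are both rising and $j\ge4$, then
\[\delta(x_1,y_1)\le\delta(x_1,x_3)<\delta(x_1,x_5)\le\delta(x_1,y_j),\]
and hence $\delta(y_1,y_j)=\delta(x_1,y_j)$. The function $\delta(x_1,\cdot)$ is non-decreasing to the right of $x_1$, so $x^*\to y^*$. We give $x$ the color of $x^*$ in a proper coloring of $V(D-3,b)$, and \eqref{step} follows.
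\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(ii)]
Put $t=\lfloor k/12\rfloor-3$, $D=3t+5$, $b=\lfloor r/6\rfloor$ and $n=\tow_t(b)$. Then $4D+5\le k$, $5b+D^2\le r$ and $n\ge\tow_{t-1}(r)$. By Lemma \ref{shift}, we can color $V(D,n)$ properly with $r-1$ colors. Give the last color to the constant sequences.

For $h\in X_{\pm k}(n)$ and $j\in[k]$ let $\sigma_j(h)=\min\{i:|h(i)|\ge j\}$. Note that
\begin{equation}\label{passage}
\sigma_{j-1}(h)\le\sigma_j(h')\le\sigma_{j+1}(h)\qquad\text{if }\|h-h'\|\le1\text{ and }1<j<k.
\end{equation}
Give $h$ the color of the sequence $x(h)=(\sigma_{4i-2}(h))_{i=1}^D$.

Let $(f,g)$ be a block sequence in $X_{\pm k}(n)$, and put $h_e=T^ef+g$. Suppose that there are functions $h'_0,h'_6,h'_{k-3}$ of the same color with $\|h_e-h'_e\|\le1$. By \eqref{passage}, the first entry of $x(h'_{k-3})$ is at most $\max\supp f$, and its last entry is at least $\min\supp g$. So the common color is not the last one, and $x=x(h'_0)$ and $y=x(h'_6)$ belong to $V(D,n)$.

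Write $z_j=\sigma_j(f)$. We have $\sigma_j(h_e)=z_{j+e}$ whenever $j+e\le k$, and so \eqref{passage} gives
\[z_{4i-3}\le x_i\le z_{4i-1},\qquad z_{4i+3}\le y_i\le z_{4i+5}\qquad(i\in[D]).\]
Hence $x\to y$, which is a contradiction. Thus $\G_\pm(k,m,r)>n$. The functions $h_e$ involve plus signs only, so the restriction of the coloring to $X_k(n)$ shows that $\G(k,m,r)>n$ as well.
\end{proof}

\section{Multidimensional Versions}\label{sec_mult}
Both multidimensional bounds in \cite{Ty} belong to $\mathcal{E}^9$. For the positive case, inequality \eqref{posbound} gives the following.

\begin{thm}
For all positive integers $k,d,m,r$ with $d\le m$,
\[\MG(k,d,m,r)\le\Tow^{(C(k+d))}(m+r).\]
In particular, these numbers are bounded by a function in the class $\mathcal{E}^5$.
\end{thm}

In the general case the tower height has order $kd$.

\begin{thm}
For all positive integers $k,d,m,r$ with $d\le m$,
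\[\MG_\pm(k,d,m,r)\le\tow_{Ckd}(m+r).\]
If $k\ge3$, $kd\ge60$, $m\ge kd+2$ and $r\ge(kd)^2$, then
\[\MG_\pm(k,d,m,r)>\tow_{\lfloor kd/15\rfloor-4}(r).\]
In particular, these numbers are bounded by a function in $\mathcal{E}^4$ and by no function in $\mathcal{E}^3$.
\end{thm}
\begin{proof}
The upper bound is \eqref{genbound}. For the lower bound put $u=\lfloor k/3\rfloor$, $t=\lfloor(ud-5)/3\rfloor$, $D=3t+5$, $b=\lfloor r/6\rfloor$ and $n=\tow_t(b)$. Then $5b+D^2\le r$ and $n\ge\tow_{t-1}(r)$. Also $t-1\ge\lfloor kd/15\rfloor-4$, since $u\ge k/5$. Color the non-decreasing sequences of length $D$ in $[n]$ as in the preceding proof.

Let $\ell_i=k-3(u-i)$ for $i\in[u]$. For $\bH\in\Bl^d_{\pm k}(n)$ list the points $\sigma_{\ell_i-1}(h_s)$ in the lexicographic order of $(s,i)$. Let $x(\bH)$ consist of the first $D$ of them, and give $\bH$ the color of $x(\bH)$.

Let $\bF$ be a block sequence of length $m$. Given indices $a_1<\dots<a_{ud}$ in $[m]$, define $\bH\in\Bl^d_{\pm k}(\bF)$ by $h_s=\sum_{i=1}^uT^{k-\ell_i}f_{a_{(s-1)u+i}}$. The heights $\ell_i$ are at least $3$ and increase in steps of $3$. So for every $\bH'$ within distance $1$ of $\bH$, the $j$-th entry of $x(\bH')$ lies in $\supp f_{a_j}$. Take first $a_j=2j-1$ and then $a_j=2j+2$. Any approximations of the two resulting tuples yield sequences $x\to y$, and therefore have different colors.
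\end{proof}

\section{Concluding Remarks}\label{sec_final}
Corollary \ref{paths} also applies to the stabilization problem of \cite{O,ORS}. It gives a tower whose height does not depend on the dimension of the subspace.

\begin{prop}
Let $0<\ee<1$ and $n\ge\tow_{C\lceil1/\ee\rceil}(m)$. Every real $1$-Lipschitz function on the unit sphere of $\ell_\infty^n$ has oscillation at most $\ee$ on the unit sphere of some $m$-dimensional block subspace.
\end{prop}
\begin{proof}
Let $K=\lceil4/\ee\rceil$. Put $\alpha_s=(-1)^s(1-s/(K+1))$ for $0\le s\le K$, and $\alpha_s=0$ for $s>K$. Take $m$ consecutive slots, each indexed by $j=-K-1,\dots,K+2$. Let $p_i$ be supported in the $i$-th slot, with coordinates
\[p(j)=(-1)^j\Big(1-\frac{\max\{-j,j-1\}}{K+1}\Big).\]
Consider a vector $\sum_ia_ip_i$ of norm one. In a slot with coefficient $a$ put $\tau_j=(K+1)(1-|ap(j)|)$. Let $s_j$ be the integer in $(\tau_j-1,\tau_j+1]$ that has the parity of $j$ if $a\ge0$, and the opposite parity if $a<0$. Then $|\alpha_{s_j}-ap(j)|\le1/(K+1)$.

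The difference $s_{j+1}-s_j$ is odd and of modulus less than $3$, so it is $\pm1$. We have $s_j>K$ at both ends of the slot, and if $|a|=1$, then $s_0$ or $s_1$ is zero. Hence every norm one vector in the span of the $p_i$ is within $\ee/4$ of a path. After adding a constant and dividing by $2$, the given function takes values in $[0,1]$. Corollary \ref{paths} therefore provides $U$ such that the original function oscillates by at most $\ee/2$ on the images of the paths. The span of $Up_1,\dots,Up_m$ is as required.
\end{proof}

Two questions remain open. First, by Theorems \ref{positive} and \ref{general}, the least class containing a bound for $\G$ is $\mathcal{E}^4$ or $\mathcal{E}^5$, and we have not been able to decide which. Our proof spends a bounded number of towers on each of the $k$ levels, as Shelah's proof of the Hales--Jewett theorem \cite{Sh} does on each letter. Second, our lower bound uses $k^2$ colors. We do not know whether the tower height of $\G_\pm(k,2,2)$ is linear in $k$.

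\end{document}
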